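\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{assump}[teo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for discrete-time BRWs]
{Survival and approximation of discrete-time branching random walks: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a discrete-time branching random walk on a countable set, with first-moment matrix $M$.
We give short, self-contained proofs of Zucca's criteria for local and global survival, and of his
theorems that local survival persists under spatial confinement and, given enough symmetry, under
a large cap on the number of particles per site. The proofs are organized around a finite
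condition: a diagonal entry of some power of $M$ exceeds $1$. They use no renewal equation, no
Perron--Frobenius theory and no quoted result on oriented percolation. The second-moment
hypothesis of the last theorem turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Branching random walks (BRWs) grew out of the Galton--Watson process and its multitype versions
(see \cite{Harris}). On an infinite set a population may live forever and yet abandon every site,
so global survival must be distinguished from local survival. This distinction was studied in
continuous time in \cite{PS,BZ2} and in discrete time in \cite{BP,GM,M08,M08b}.

Zucca \cite{Z} treated arbitrary reproduction laws on a countable set. His main result,
\cite[Theorem 4.1]{Z}, describes local survival through the first-moment matrix $M$ and global
survival through a generating function. He then showed that local survival is stable under two
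operations: confining the process to a large set \cite[Theorem 5.2]{Z} and, when there is enough
symmetry, truncating the number of particles per site at a large level \cite[Theorem 6.5]{Z}.
M\"uller \cite{M15} later used invariant percolation to prove global survival of truncated
symmetric BRWs on Cayley graphs; for their local survival he refers to Zucca's theorem.

Each of these three theorems comes with its own machinery. The survival criterion uses two power
series attached to $M$, the renewal equation between them and a formula for their radius of
convergence; these tools are still used in \cite{BZ26}. The spatial approximation uses an
extension of a theorem of Sarymsakov and Seneta on nonnegative matrices. The truncation theorem
has by far the longest proof, which is partly delegated to \cite{BZ3}. It involves several
auxiliary particle systems, a dominating branching process, variance estimates, two percolation
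measures, and the fact that supercritical oriented percolation on a half-line returns to the
boundary infinitely often.

Our aim is to do without this machinery. We replace the growth rate of $m^{(n)}_{oo}$ by the finite
condition that $m^{(d)}_{oo}>1$ for a single $d$. This condition follows from local survival by
counting, and it passes to spatial approximations by Fatou's lemma. For the truncated process we
construct no percolation cluster. We follow one group of particles, which moves along a fixed ray
so as to avoid the space-time blocks where reproduction fails. Its trajectory is given by a
formula, and one geometric series shows both that the trajectory exists and that it returns to the
origin infinitely often with positive probability.

The ingredients have precedents. Observing a BRW at the multiples of a fixed time is standard (see
\cite{BP,GM} and \cite[Corollary 4]{T}). First returns are counted in \cite{BZ2,Z}, and first
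returns within a bounded time in \cite{M08b}. Defining block events on a common source of
randomness is classical \cite{D}. The trajectory is the Lipschitz function of Dirr, Dondl,
Grimmett, Holroyd and Scheutzow \cite{DDGHS}, and Lipschitz surfaces of good blocks have been
applied to infections among moving particles in \cite{BS,Gr}. What we contribute is the shorter
route through these ideas. Beyond elementary probability and linear algebra we use only K\H{o}nig's
lemma and the fact that a Galton--Watson process of mean larger than $1$ can survive.

The paper is arranged as follows. Section~\ref{sec:dynamics} defines the model and
Section~\ref{sec:tools} proves the finite criterion. In Section~\ref{sec:survival} we prove all
five parts of \cite[Theorem 4.1]{Z}. The savings there are in parts (1) and (5); the other parts
already have short proofs, which we retain. Section~\ref{sec:spatial} deals with spatial
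approximation. Section~\ref{sec:truncated}, where the saving is greatest, proves
\cite[Theorem 6.5]{Z} under weaker hypotheses. Section~\ref{sec:final} contains some comments.

\section{The dynamics}\label{sec:dynamics}

Let $\N=\{0,1,\ldots\}$, let $X$ be finite or countable, and let $S_X$ be the set of finitely
supported functions $X\to\N$. A BRW $(X,\mu)$ is specified by a probability measure $\mu_x$ on
$S_X$ for each $x\in X$. At each step every particle, independently of the others, is replaced by
its children: a particle at $x$ draws $f$ from $\mu_x$ and places $f(y)$ children at each site $y$.
We write $\eta_n(y)$ for the number of particles at $y$ at time $n$, and $\pr^{\eta}$ for the law
of the process started from $\eta\in S_X$.

The \emph{first-moment matrix} $M$ has entries $m_{xy}:=\sum_f f(y)\mu_x(f)$. As in \cite{Z}, its
row sums are taken to be bounded. The entries of $M^n$ satisfy
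\[
m^{(n)}_{xy}=\E^{\delta_x}\eta_n(y),\qquad m^{(a+b)}_{xz}\ge m^{(a)}_{xy}\,m^{(b)}_{yz}.
\]
A \emph{path} is a sequence of sites $y_0,y_1,\ldots$ with $m_{y_iy_{i+1}}>0$ at each step; length
$0$ is allowed. The \emph{class} of $x$ is the set of sites joined to $x$ by paths in both
directions, and $M$ is \emph{irreducible} if there is only one class.

We abbreviate ``with positive probability'' to \emph{wpp}. Start with one particle at $o\in X$.
There is \emph{global survival from $o$} if wpp $\eta_n\neq\mathbf 0$ for all $n$, and
\emph{local survival at $o$} if wpp $\eta_n(o)>0$ for infinitely many $n$. All our BRWs satisfy
the standing hypothesis of \cite{Z}.

\begin{assump}\label{assump}
Every class $C$ contains a site at which the number of children that a particle places in $C$ is
not almost surely equal to $1$.
\end{assump}

\section{Technical tools}\label{sec:tools}

\subsection{A finite criterion}

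\begin{lem}\label{lem:finite}
There is local survival at $o$ if and only if $m^{(d)}_{oo}>1$ for some $d\ge1$.
\end{lem}

\begin{proof}
Let $m^{(d)}_{oo}>1$. At times $d,2d,\ldots$ discard the particles which are not at $o$. Those
remaining at these times form a Galton--Watson process of mean $m^{(d)}_{oo}$, which survives wpp.

Conversely, let local survival have probability $p>0$. Call a particle at $o$ a \emph{$k$-th
return} if exactly $k$ of its strict ancestors lived at $o$, and let $N\le\infty$ be the number of
first returns.

We first check that $N$ is not a.s.\ equal to $1$. Discard all particles outside the class $C$ of
$o$, since they have no descendants in $C$. A line of descent reaches any given $y\in C$ wpp before
returning to $o$, by following a shortest path. Moreover, every particle in $C\setminus\{o\}$ has a
descendant at $o$ wpp. So if a particle at some $y\in C$ can have two or more children in $C$, then
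$N\ge2$ wpp. Otherwise the population is a single line of descent. By Assumption~\ref{assump} this
line can end at some $y\in C$, so $N=0$ wpp.

Next we show that $\E N>1$. If not, then $N<\infty$ a.s., and $o$ is visited infinitely often
exactly when it is visited infinitely often by the progeny of some first return. Given $N$, these
progenies are independent copies of the process. Hence
\[
p=\E\big[1-(1-p)^N\big]\le p\,\E N\le p .
\]
Since $1-(1-p)^j<pj$ for $j\ge2$, this forces $N\le1$ a.s.\ and $\E N=1$, which we have excluded.

Choose $L$ so that the expected number $c$ of first returns by time $L$ exceeds $1$. By iteration,
the expected number of $k$-th returns by time $kL$ is at least $c^k$. Therefore, for large $k$,
\[
\sum_{n=1}^{kL}m^{(n)}_{oo}\ge c^k>kL ,
\]
and one of the summands exceeds $1$.
\end{proof}

\subsection{Coupling}\label{subsec:coupling}

Take independent random variables $f_{l,t,y}$, for $l\ge1$, $t\in\N$ and $y\in X$, where
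$f_{l,t,y}$ has law $\mu_y$. The BRW \emph{truncated at level $K$} is defined by
\begin{equation}\label{eq:evol}
\eta^K_{t+1}(x)=K\wedge\sum_{y\in X}\sum_{l=1}^{\eta^K_t(y)}f_{l,t,y}(x),
\end{equation}
and $K=\infty$ gives the BRW itself. Survival is defined as before. Let $B(x,r)$ be the set of
endpoints of the paths from $x$ of length at most $r$. The following properties hold a.s.
\begin{enumerate}
\item[(C1)] The recursion \eqref{eq:evol} preserves the pointwise order of configurations.
\item[(C2)] For fixed $t$ and a fixed initial state in $S_X$, we have $\eta^K_t=\eta_t$ for all
large $K$, since finitely many particles are born by time $t$.
\item[(C3)] If the recursion is started from $k\delta_x$ at time $s$, its state at time $s+T$
depends only on the variables $f_{l,t,y}$ with $(y,t)\in B(x,T)\times[s,s+T)$.
\end{enumerate}

\section{Local and global survival}\label{sec:survival}

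The generating function $G:[0,1]^X\to[0,1]^X$ of the BRW has coordinates
\[
G(z|x):=\sum_{f\in S_X}\mu_x(f)\prod_{y\in X}z(y)^{f(y)}.
\]
Inequalities between functions on $X$ are meant pointwise.

\begin{teo}[{\cite[Theorem 4.1]{Z}}]\label{th:survival}
Let $(X,\mu)$ be a BRW and let $o\in X$.
\begin{enumerate}
\item Local survival at $o$ is equivalent to $\limsup_n\big(m^{(n)}_{oo}\big)^{1/n}>1$.
\item Global survival from $o$ is equivalent to the existence of $z\in[0,1]^X$ with $z(o)<1$ and
$G(z)\le z$.
\item Global survival from $o$ implies the existence of $v\in[0,1]^X$ with $v(o)>0$ and $Mv\ge v$
such that, for every $x$,
\[
Mv(x)=v(x)\iff G(\mathbf 1-sv|x)=1-sv(x)\ \text{ for all }s\in[0,1].
\]
\item Global survival from $o$ implies $\liminf_n\big(\sum_x m^{(n)}_{ox}\big)^{1/n}\ge1$.
\item For finite $X$, global survival from $o$ is equivalent to
$\liminf_n\big(\sum_x m^{(n)}_{ox}\big)^{1/n}>1$.
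\end{enumerate}
\end{teo}

\begin{proof}
(1) This is Lemma~\ref{lem:finite}, because $m^{(kd)}_{oo}\ge\big(m^{(d)}_{oo}\big)^k$.

\smallskip
(2) Put $q_n(x):=\pr^{\delta_x}(\eta_n=\mathbf 0)$. Then $q_0=\mathbf 0$ and $q_{n+1}=G(q_n)$, and
$q_n$ increases to the vector $q$ of extinction probabilities. Monotone convergence gives
$G(q)=q$, so under global survival we may take $z=q$. Conversely, if $G(z)\le z$, then $q_n\le z$
by induction, whence $q(o)\le z(o)$.

\smallskip
(3) Let $v:=\mathbf 1-q$ and $\psi(s):=1-G(\mathbf 1-sv|x)$. A product of nonnegative,
nonincreasing affine functions is convex, so $\psi$ is concave on $[0,1]$. Also $\psi(0)=0$,
$\psi(1)=v(x)$ and $\psi'(0)=Mv(x)$. Hence $Mv(x)\ge v(x)$, with equality exactly when $\psi$ is
linear.

\smallskip
(4) By (3), $\sum_x m^{(n)}_{ox}\ge M^nv(o)\ge v(o)>0$ for all $n$.

\smallskip
(5) Delete the sites which cannot be reached from $o$. We show that both conditions are
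equivalent to
\begin{equation}\label{eq:diag}
m^{(d)}_{ww}>1\quad\text{for some $w\in X$ and $d\ge1$.}
\end{equation}

By Lemma~\ref{lem:finite}, \eqref{eq:diag} means local survival at some $w$, and this implies
global survival from $o$. Conversely, on the event of global survival, K\H{o}nig's lemma gives an
infinite line of descent, which visits some site infinitely often. Thus some particle has
infinitely many descendants at its own site. There are countably many possible particles, so there
is local survival at some $w$.

Under \eqref{eq:diag}, choose $a$ with $m^{(a)}_{ow}>0$ and write $n=a+kd+r$ with $0\le r<d$. Then
\[
\sum_x m^{(n)}_{ox}\ge m^{(a)}_{ow}\big(m^{(d)}_{ww}\big)^k\sum_x m^{(r)}_{wx}.
\]
The last sum is positive, since a path of length $d$ starts at $w$. So the lower limit in (5)
exceeds $1$. If \eqref{eq:diag} fails, then $0\le\operatorname{tr}M^n\le|X|$ for all $n$. Hence
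$\sum_{n\ge0}\zeta^n\operatorname{tr}M^n=\sum_\lambda(1-\lambda\zeta)^{-1}$, where $\lambda$ runs
over the eigenvalues with multiplicity, has no pole in $|\zeta|<1$. Every eigenvalue thus has
modulus at most $1$, and the entries of $M^n$ grow at most polynomially.
\end{proof}

\section{Spatial approximation}\label{sec:spatial}

The assertions of \cite[Theorem 5.2]{Z} on local behavior now need no matrix theory.

\begin{teo}\label{th:spatial}
Let $(X_n,\mu_n)$ be BRWs with $o\in X_n\subseteq X$. Extend their first-moment matrices $M_n$ by
zero to $X\times X$, and suppose that $M_n\le M$ and $M_n\to M$ entrywise. If $(X,\mu)$ survives
locally at $o$, then so does $(X_n,\mu_n)$ for all large $n$. Otherwise no $(X_n,\mu_n)$ does.
\end{teo}

\begin{proof}
For each $d$ we have $(M_n^d)_{oo}\le m^{(d)}_{oo}$, and $(M_n^d)_{oo}\to m^{(d)}_{oo}$ by Fatou's
lemma applied to the sum over paths of length $d$. Apply Lemma~\ref{lem:finite}.
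\end{proof}

The statement in \cite{Z} also transfers global extinction from $\mu$ to $\mu_n$. This is immediate
when $\mu$ dominates $\mu_n$ stochastically, as in the proof given there. The inequality $M_n\le M$
alone does not suffice for it, by \cite[Example 4.4]{Z}.

\section{Approximation by truncated BRWs}\label{sec:truncated}

\subsection{A trajectory which avoids bad points}

The construction in the next lemma is adapted from \cite{DDGHS}. For $(i,n)\in\N^2$ we call $i$ the
height and $n$ the time.

\begin{lem}\label{lem:lip}
Let the points of $\N^2$ be declared good or bad at random, in such a way that
\begin{equation}\label{eq:sparse}
\pr(\text{all points of $S$ are bad})\le100^{-|S|}\qquad\text{for every finite }S\subset\N^2 .
\end{equation}
Then with probability at least $1/7$ there is $\phi:\N\to\N$, vanishing at $0$ and at infinitely
many other times, such that for every $n$ the point $(\phi(n),n)$ is good and
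$|\phi(n+1)-\phi(n)|\le1$.
\end{lem}

\begin{proof}
A \emph{chain} is a finite sequence in $\N^2$ which starts at height $0$ and whose steps, if any,
are of the form
\[
(i,n)\to(i+1,n)\ \text{ with $(i,n)$ bad},\qquad\text{or}\qquad(i,n)\to(i-1,n\pm1).
\]
Define
\[
\phi(n):=\sup\{i:\text{some chain ends at }(i,n)\}\ge0 .
\]
Erasing loops shows that self-avoiding chains give the same supremum.

A chain ending at time $n$ is determined by its list of increments, so there are at most $3^\ell$
candidates with $\ell$ steps. At least $\ell/2$ of the steps go up, and in a self-avoiding chain
they start from distinct bad points. By \eqref{eq:sparse}, the expected number of self-avoiding
chains of positive length ending at time $n$ is at most
\[
\sum_{\ell\ge1}3^\ell\,100^{-\ell/2}=\frac37 .
\]
Hence $\phi(n)<\infty$ a.s.\ and $\pr(\phi(n)>0)\le3/7$. Each event $\{\phi(0)=\phi(n)=0\}$ thus has
probability at least $1/7$, and so does the event that infinitely many of them occur.

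The point $(\phi(n),n)$ is good, since otherwise a chain ending there could be extended upwards. If
$\phi(n)>0$, extending that chain downwards gives $\phi(n')\ge\phi(n)-1$ for $|n'-n|=1$. If
$\phi(n)=0$, this inequality is trivial.
\end{proof}

\subsection{Local survival}

A \emph{symmetry} is a bijection $\gamma$ of $X$ with $\mu_{\gamma x}(f\circ\gamma^{-1})=\mu_x(f)$
for all $x$ and $f$. Symmetries form a group, and they preserve $M$ and the transition
probabilities of \eqref{eq:evol}. The BRW is \emph{quasi-transitive} if this group has finitely
many orbits in $X$. Put $\Delta:=\sup_x|\{y:m_{xy}>0\}|$.

The next result is \cite[Theorem 6.5]{Z}. The hypotheses in its first sentence are standing
assumptions of \cite[Section 6]{Z}. It is also assumed there that the numbers of children are
dominated by a law with finite second moment, which we do not need.

\begin{teo}\label{th:truncated}
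Let $X$ be infinite, $M$ irreducible and $\Delta<\infty$. Suppose that
\begin{enumerate}
\item the BRW is quasi-transitive, or
\item for some symmetry $\gamma$ and some site $w$, the sites $\gamma^nw$, $n\in\N$, are distinct.
\end{enumerate}
If the BRW survives locally at $o$, then so does $\{\eta^K_n\}_{n\in\N}$ for all large $K$.
\end{teo}

\begin{proof}
By Lemma~\ref{lem:finite}, fix $d$ with $m^{(d)}_{oo}>1$.

\smallskip
\emph{The ray.}
There is an infinite set $Y$, meeting finitely many orbits, whose sites can all be reached from $o$
within $Y$. In case (1) take $Y=X$. In case (2) take a path from $o$ to $w$, together with the
images under $\gamma^n$, $n\in\N$, of a path from $w$ to $\gamma w$. By K\H{o}nig's lemma, $Y$
contains an infinite self-avoiding path from $o$. Let $x_i$ be its position after $id$ steps. Since
$|B(x,r)|\le(\Delta+1)^r$, we have the following property.
\begin{enumerate}
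\item[(F)] For each $r$ there are, up to symmetries, finitely many pairs $(x_i,y)$ with $i\in\N$
and $y\in B(x_i,r)$.
\end{enumerate}
In particular, the pairs $(x_i,x_j)$ with $|i-j|\le1$ are finitely many up to symmetries.

\smallskip
\emph{The constants.}
There is a path from $x_i$ to $o$ whose length is divisible by $d$: complete the path from $o$ to
$x_i$ to a closed path, repeat it $d$ times, and omit the first $id$ steps. Continuing with loops
of length $d$ at $o$, and then along the ray to $x_j$, shows that $m^{(nd)}_{x_ix_j}\to\infty$ as
$n\to\infty$. By (F), a single $T$ satisfies
\begin{equation}\label{eq:T}
m^{(T)}_{x_ix_j}>1\qquad\text{whenever }|i-j|\le1 .
\end{equation}

Put $B_i:=B(x_i,T)$. By (F) and irreducibility there is $R$ such that $x_j\in B(y,R)$ for all $j$
and all $y\in B_j$. If $B_j$ meets $B_i$, then $x_j\in B(x_i,T+R)$. For each $i$, this happens for
at most $D:=(\Delta+1)^{T+R}$ indices $j$, including $i$ itself.

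Under $\pr^{k\delta_{x_i}}$, the variable $\eta_T(x_j)$ is distributed as a sum of $k$ i.i.d.\
variables of mean $m^{(T)}_{x_ix_j}$. By \eqref{eq:T}, the weak law of large numbers, (C2) and (F),
we can fix $k\ge1$ such that, for all large $K$,
\begin{equation}\label{eq:block}
\pr^{k\delta_{x_i}}\big(\eta^K_T(x_j)<k\big)<\tfrac13\,100^{-D}\qquad\text{whenever }|i-j|\le1 .
\end{equation}
Since $m^{(nd)}_{oo}\to\infty$, there is $t$ with $\pr^{\delta_o}(\eta_t(o)\ge k)>0$. By (C2) the
same holds for $\eta^K_t$ when $K$ is large. Fix any $K$ large enough for both statements. By the
Markov property and (C1), it suffices to treat the initial state $\eta^K_0=k\delta_o$.

\smallskip
\emph{The trajectory.}
For $(i,n)\in\N^2$, run \eqref{eq:evol} from $k\delta_{x_i}$ at time $nT$ until time $(n+1)T$,
using the same variables $f_{l,t,y}$ as for $\eta^K$. Call $(i,n)$ \emph{good} if this run ends with
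at least $k$ particles at every $x_j$ with $|j-i|\le1$, and \emph{bad} otherwise.

By \eqref{eq:block}, a point is bad with probability at most $100^{-D}$. By (C3), its status
depends only on the variables in the box $B_i\times[nT,(n+1)T)$. From any finite $S\subset\N^2$ we
can greedily select at least $|S|/D$ points with disjoint boxes. Their statuses are independent, so
\eqref{eq:sparse} holds.

With probability at least $1/7$, then, there is a function $\phi$ as in Lemma~\ref{lem:lip}. We
claim that
\[
\eta^K_{nT}(x_{\phi(n)})\ge k\qquad\text{for all }n .
\]
This holds for $n=0$ because $x_{\phi(0)}=o$. It passes from $n$ to $n+1$ by (C1), because
$(\phi(n),n)$ is good and $|\phi(n+1)-\phi(n)|\le1$. Since $\phi$ has infinitely many zeros, $o$ is
occupied infinitely often.
\end{proof}

\section{Final remarks}\label{sec:final}

Conditions (1) and (2) of Theorem~\ref{th:truncated} served only to produce an infinite
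self-avoiding path from $o$ which meets finitely many orbits. The theorem holds whenever such a
path exists. Sampling the path every $d$ steps takes care of periodic matrices, for which
$m^{(n)}_{xy}$ does not tend to infinity along all $n$.

Some counterpart of Lemma~\ref{lem:lip} must be proved or quoted in any proof of
Theorem~\ref{th:truncated}. Indeed, let a particle on $\Z$ have one child at each of its two
neighbors with probability $3/4$, and no children otherwise. Then $m^{(2)}_{00}=9/8$, so the
theorem applies. Call $(y,t)$ open if $f_{l,t,y}\ne\mathbf 0$ for some $l\le K$. These events are
independent with probability $1-4^{-K}$, and survival of $\eta^K$ yields an infinite open oriented
path. So the theorem implies that oriented site percolation in the plane has critical probability
smaller than $1$.

We have not considered the truncation of BRWs which survive globally but not locally. For that
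problem see \cite[Section 6.3]{Z} and \cite{M15}.

\end{document}
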